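\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\nor{|\mspace{-3mu}|\mspace{-3mu}|}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\dif{{\mathrm d}}
\def\div{\operatorname{div}}
\def\mR{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\cB{{\mathcal B}}
\def\sE{{\mathscr E}}
\def\bE{{\mathbf E}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\1{{\mathbf 1}}

\begin{document}

\title[Distribution dependent SDEs with singular drifts]{An elementary proof of well-posedness for distribution dependent SDEs with singular drifts}
\author{Claude}
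\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the distribution dependent SDE
$$
\dif X_t=\Big(\int_{\mR^d}b_t(X_t,y)\mu_{X_t}(\dif y)\Big)\dif t+\sqrt2\,\dif W_t,
$$
where $|b_t(x,y)|\le h_t(x-y)$ and $h$ satisfies a localized Krylov--R\"ockner condition. R\"ockner and Zhang proved strong well-posedness, uniqueness for the nonlinear Fokker--Planck equation, and Gaussian estimates for the density. We give a short proof of all these statements, for an arbitrary initial law, from one estimate for the Gaussian kernel. Apart from It\^o's formula and the theorems of Girsanov and Yamada--Watanabe, no result on SDEs or PDEs is quoted.
\end{abstract}

\maketitle

\section{Introduction}

Write $\cP(\mR^d)$ for the probability measures on $\mR^d$, with the weak topology, and $\mu_{X_t}$ for the law of $X_t$. Given a Borel function $b:\mR_+\times\mR^d\times\mR^d\to\mR^d$ and a $d$-dimensional Brownian motion $W$, we consider the distribution dependent SDE (DDSDE)
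\begin{equation}\label{DD}
\dif X_t=\Big(\int_{\mR^d}b_t(X_t,y)\mu_{X_t}(\dif y)\Big)\dif t+\sqrt2\,\dif W_t .
\end{equation}
The associated nonlinear Fokker--Planck equation (FPE) is
\begin{equation}\label{FPE}
\p_t\mu_t=\Delta\mu_t-\div(B^\mu_t\mu_t),\qquad B^\mu_t(x):=\int_{\mR^d}b_t(x,y)\mu_t(\dif y).
\end{equation}
We set $B^\mu_t(x)=0$ where the integral does not converge absolutely.

\medskip

For bounded drifts, well-posedness can be proved by a contraction in total variation; see Jourdain \cite{Jo} and Lacker \cite{La}. R\"ockner and Zhang \cite{RZ} treated kernels with the singularities that Krylov and R\"ockner \cite{KR} allow for ordinary SDEs. They obtain existence by compactness and uniqueness by Girsanov's theorem. Their proof rests on three substantial theories: the $L^q(L^p)$-theory of SDEs \cite{XXZZ}, which is built on parabolic maximal regularity; the superposition principle \cite{Tr}; and heat kernel estimates for Kato class drifts \cite{CHXZ}.

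Later work has shortened or extended the nonlinear step. Han \cite{Ha} proves weak well-posedness by a brief relative entropy argument, with Krylov's estimate as an input. Wang \cite{Wa} uses a fixed point in weighted variation distance, Zhao \cite{Zh} uses stability of heat kernels, and Huang, Ren and Wang \cite{HRW} reach distributional kernels through semigroup estimates. These papers also draw on the existing theory of linear equations with singular drift. The shortest route we know to the whole theorem of \cite{RZ} is an argument like Han's, followed by the same three theories.

\medskip

Our aim is to prove the whole theorem without any of the three. Put $\nor f\nor_p:=\sup_{z\in\mR^d}\|f\|_{L^p(z+[0,1]^d)}$, which is equivalent to the norm of the localized space $\widetilde L^p$ in \cite{RZ}. The hypothesis is that of \cite{RZ}:
\begin{enumerate}[{\bf (H$^b$)}]
\item There are $p,q\in(2,\infty)$ with $\frac dp+\frac2q<1$ and a Borel function $h$ such that $|b_t(x,y)|\le h_t(x-y)$ and $\int_0^T\nor h_t\nor_p^q\,\dif t<\infty$ for every $T>0$.
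\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.1]{RZ}}]\label{main}
Assume {\bf (H$^b$)}, and let $X_0$ be independent of $W$, with any law $\nu\in\cP(\mR^d)$. Then \eqref{DD} has a strong solution $X$, which is unique pathwise and in law. Its marginals $\mu_t$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item They form the only distributional solution of \eqref{FPE} among weakly continuous curves of finite nonnegative measures with $\mu_0=\nu$ and
\begin{equation}\label{class}
\int_0^T\!\!\int_{\mR^d}\!\int_{\mR^d}|b_t(x,y)|\,\mu_t(\dif y)\mu_t(\dif x)\dif t<\infty\quad\text{for all }T>0.
\end{equation}
\item For $t>0$, $\mu_t(\dif y)=\rho_t(y)\dif y$, with $\rho$ continuous on $(0,\infty)\times\mR^d$. For each $T>0$ there is $c_0\ge1$ such that
$$
c_0^{-1}P_{t/4}\nu\le\rho_t\le c_0P_{4t}\nu,\qquad 0<t\le T,
$$
where $P_t\nu(y):=(2\pi t)^{-d/2}\int\e^{-|x-y|^2/(2t)}\nu(\dif x)$.
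\item If $\div_xb_t(\cdot,y)=0$ in distributions for a.e. $(t,y)$, then $\rho_t\in C^1(\mR^d)$ for $t>0$, and for each $T>0$ there is $c_1\ge1$ such that
$$
|\nabla\rho_t|\le c_1t^{-1/2}P_{4t}\nu,\qquad 0<t\le T.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{RZ} it is also assumed that $d\ge2$ and that $X_0$ has a moment of order $\beta>2$; we need neither assumption. The divergence term of \eqref{FPE} is printed there with a plus sign, whereas It\^o's formula gives a minus. Since {\bf (H$^b$)} is invariant under $b\mapsto-b$, our proof gives well-posedness of the FPE with either sign. The further results of \cite{RZ} on variable diffusion matrices are not considered here.
\end{remark}

The proof makes three replacements.

First, we apply Duhamel's formula directly to measures and compare them with a Gaussian, in the space $L^1(|B|\,\dif y\dif t)$, where $B$ is the drift (Lemma \ref{upper}). Condition \eqref{class} is exactly what is needed to start this comparison, so the superposition principle is unnecessary. The same lemma replaces the estimates of Krylov and Khasminskii, and it makes the nonlinear fixed point immediate.

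Second, the Gaussian lower bound for the drift $B$ follows from the \emph{upper} bound for the drift $-B$ by the Cauchy--Schwarz inequality. There is no near-diagonal estimate and no chaining.

Third, for pathwise uniqueness we need only one weighted $L^2$ bound for the Hessian of Zvonkin's map, and it comes from one integration by parts. Maximal regularity, maximal functions and the stochastic Gronwall inequality are not used.

Several ingredients are borrowed. Lemma \ref{kernel} is a form of the convolution estimate behind Kato class perturbation theory \cite{QZ,CHXZ}, and the fixed point follows the pattern of \cite{Jo,La,Wa}. Conditioning a Girsanov density on the endpoint is classical; see \cite{AGRT} for a recent use. The change of variables in Section 4 goes back to Zvonkin and Veretennikov \cite{Zv,Ve}, and we take the use of Girsanov's theorem along the segment between two solutions from Fedrizzi and Flandoli \cite{FF}. The identity for $|\nabla u|^2$ is Bernstein's. Yang and Zhang \cite{YZ} already avoided the Calder\'on--Zygmund inequality, by proving Kato class bounds for the Hessian and its maximal function. Our contribution is the way these tools are reduced and combined. In particular, we have not seen the first two arguments above used for this purpose.

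\medskip

Section 2 contains the Gaussian estimates. Section 3 constructs weak solutions and identifies their marginals. Section 4 proves pathwise uniqueness; a reader willing to quote \cite{XXZZ} for SDEs without interaction may skip to Corollary \ref{strong}. Section 5 treats the FPE and completes the proof of Theorem \ref{main}.

\medskip

We use the following conventions.
\begin{itemize}
\item We work on a fixed interval $[0,T]$ and put $k_t:=\nor h_t\nor_p$.
\item $\cB$ is the set of scalar or vector valued Borel functions $f$ on $[0,T]\times\mR^d$ with $\nor f_t\nor_p\le k_t$ for a.e. $t$.
\item $\alpha:=\frac12+\frac d{2p}$, so that $\alpha+\frac1q<1$.
\item Constants $C,c>0$ depend only on $d,p,q,T$ and $\|k\|_{L^q(0,T)}$.
\item $\mu(\phi):=\int\phi\,\dif\mu$, and $\|\mu\|_{TV}:=|\mu|(\mR^d)$. A function $w$ is identified with the measure $w(y)\dif y$. Matrices and tensors carry the Euclidean norm.
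\end{itemize}

\section{Preliminaries}

Let $g_t(x):=(4\pi t)^{-d/2}\e^{-|x|^2/(4t)}$ be the heat kernel of $\Delta$, and put
$$
G_t:=g_{2t}*\nu,\qquad G^\lambda_t:=\e^{\lambda t}G_t .
$$
Direct computation gives
\begin{equation}\label{g1}
g_t\le2^{d/2}g_{2t},\qquad|\nabla g_t|\le Ct^{-1/2}g_{2t},
\end{equation}
and, for $0<s<t$, the Brownian bridge identity
\begin{equation}\label{bridge}
g_{t-s}(y-z)g_s(z-x)=g_t(y-x)\,g_\tau\big(z-x-\tfrac st(y-x)\big),\qquad\tau:=\frac{s(t-s)}t .
\end{equation}
The letter $\tau$ always has this meaning. Note that $\tau\ge\frac12\min(s,t-s)$. For $t\le2T$, the suprema of $g_t(x-\cdot)$ over the cubes of the unit lattice have sum at most $Ct^{-d/2}$. So by Jensen's inequality,
\begin{equation}\label{g2}
g_t*|f|^j\le(g_t*|f|^p)^{j/p}\le Ct^{-jd/(2p)}\nor f\nor_p^j,\qquad j=1,2,\quad 0<t\le2T.
\end{equation}

\begin{lemma}\label{kernel}
Let $f\in\cB$ and $t\in(0,T]$. For a.e. $s\in(0,t)$,
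\begin{equation}\label{k0}
|\nabla g_{t-s}|*(|f_s|G_s)\le C(s/t)^{1/2}\tau^{-\alpha}k_s\,G_t .
\end{equation}
Moreover, there are numbers $\eps_\lambda$, independent of $f$, $t$ and $\nu$, with $\eps_\lambda\to0$ as $\lambda\to\infty$, such that for $\lambda>0$,
\begin{align}
\int_0^t|\nabla g_{t-s}|*\big(|f_s|\,s^{-a}G^\lambda_s\big)\dif s&\le\eps_\lambda\,t^{-a}G^\lambda_t,\qquad a\in\{0,\tfrac12\},\label{k1}\\
\int_s^T\e^{-\lambda(r-s)}\big\||\nabla g_{r-s}|*|f_r|\big\|_\infty\dif r&\le\eps_\lambda,\qquad\qquad\quad s\in[0,T].\label{k2}
\end{align}
\end{lemma}

\begin{proof}
Use \eqref{g1}, then \eqref{bridge} with all times doubled, then \eqref{g2}. The left side of \eqref{k0} is at most $C(t-s)^{-1/2}\tau^{-d/(2p)}k_sG_t$, and $(t-s)^{-1/2}=(s/t)^{1/2}\tau^{-1/2}$. This proves \eqref{k0}.

Let $r(s):=\min(s,t-s)$ and $q':=q/(q-1)$. By \eqref{k0} and H\"older's inequality, the left side of \eqref{k1} divided by $t^{-a}G_t^\lambda$ is at most
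$$
C\int_0^t\e^{-\lambda r(s)}r(s)^{-\alpha}k_s\,\dif s
\le C\Big(\int_0^\infty\e^{-\lambda q'r}r^{-\alpha q'}\dif r\Big)^{1/q'}=C\lambda^{-(1-\alpha-1/q)} .
$$
The same bound applies to \eqref{k2}, because $|\nabla g_{r-s}|*|f_r|\le C(r-s)^{-\alpha}k_r$ by \eqref{g1} and \eqref{g2}.
\end{proof}

For a vector field $B$ and a measurable family of measures $m=(m_s)$, define
\begin{align*}
K_Bm_t(y)&:=\int_0^t\!\!\int_{\mR^d}|\nabla g_{t-s}(y-z)|\,|B_s(z)|\,m_s(\dif z)\dif s,\\
D_Bm_t(y)&:=-\int_0^t\!\!\int_{\mR^d}\nabla g_{t-s}(y-z)\cdot B_s(z)\,m_s(\dif z)\dif s .
\end{align*}
Thus $|D_Bm|\le K_B|m|$, and \eqref{k1} gives $K_BG^\lambda\le\eps_\lambda G^\lambda$ for $B\in\cB$.

\begin{definition}
Let $B\in\cB$ and consider the conditions
\begin{gather}
\int_0^Tm_t(|B_t|)\dif t<\infty,\label{flux}\\
m_t(\phi)\le\nu(g_t*\phi)+\int_0^tm_s\big(B_s\cdot\nabla g_{t-s}*\phi\big)\dif s,\qquad t\in(0,T],\ \ 0\le\phi\in C_c^\infty(\mR^d).\label{duh}
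\end{gather}
A measurable family of finite nonnegative measures satisfying them is a \emph{subsolution} with drift $B$. A weakly continuous curve in $\cP(\mR^d)$ that starts at $\nu$ and satisfies them, with equality in \eqref{duh}, is a \emph{mild solution} with drift $B$.
\end{definition}

The next lemma is the key step. It assumes no regularity of $m$.

\begin{lemma}\label{upper}
There is a constant $C_0$ such that every subsolution with drift $B\in\cB$ satisfies $m_t\le C_0G_t$ for all $t\in(0,T]$.
\end{lemma}

\begin{proof}
Fix $\lambda$ with $\eps_\lambda\le\frac12$, and put $\bar G:=2^{1+d/2}G^\lambda$. Then $g_t*\nu\le\frac12\bar G_t$ and $K_B\bar G\le\frac12\bar G$. By \eqref{duh} and Tonelli's theorem, $m_t$ has a density with
\begin{equation}\label{sub}
m_t\le\tfrac12\bar G_t+K_Bm_t
\end{equation}
whenever $K_Bm_t\in L^1(\mR^d)$. This is the case for a.e. $t$, by \eqref{flux} and $\|\nabla g_r\|_1\le Cr^{-1/2}$.

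Choose a jointly measurable density and let $w:=(m-\bar G)^+$. Since $K_Bm\le\frac12\bar G+K_Bw$, \eqref{sub} gives $w\le K_Bw$ a.e. By \eqref{flux}, $J:=\int_0^T\e^{-\lambda t}\int|B_t|w_t\,\dif y\dif t$ is finite. By Tonelli's theorem and \eqref{k2},
$$
J\le\int_0^T\!\!\int_{\mR^d}\e^{-\lambda s}|B_s(z)|w_s(z)\Big(\int_s^T\e^{-\lambda(t-s)}\big(|\nabla g_{t-s}|*|B_t|\big)(z)\dif t\Big)\dif z\dif s\le\tfrac12J .
$$
Hence $J=0$, so $K_Bw\equiv0$ and $K_Bm\le\frac12\bar G$ everywhere. Therefore \eqref{sub} holds for every $t$ and yields $m_t\le\bar G_t$.
\end{proof}

\begin{lemma}\label{stab}
Let $\mu$ be a mild solution with drift $B\in\cB$, and let $\eps_\lambda\le\frac12$.
\begin{enumerate}[{\rm (i)}]
\item For $t>0$, $\mu_t$ has a density $\rho_t$ satisfying, at every point,
\begin{equation}\label{series}
\rho_t=g_t*\nu+D_B\rho_t=\sum_{n\ge0}\rho^{(n)}_t,\qquad\rho^{(0)}_t:=g_t*\nu,\quad\rho^{(n+1)}:=D_B\rho^{(n)},
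\end{equation}
and $|\rho^{(n)}|\le2^{d/2-n}G^\lambda$. In particular, the mild solution is unique.
\item If $\mu'$ is a mild solution with drift $B'\in\cB$, and $\nor B_t-B'_t\nor_p\le\eta\,\e^{\lambda t}k_t$ for some $\eta>0$ and a.e. $t$, then
$$
\|\mu_t-\mu'_t\|_{TV}\le2C_0\eps_\lambda\,\eta\,\e^{\lambda t},\qquad t\in[0,T].
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|w\|_\lambda:=\sup_{t,y}|w_t(y)|/G^\lambda_t(y)$. By \eqref{k1}, $D_B$ has norm at most $\frac12$ for $\|\cdot\|_\lambda$. By Lemma \ref{upper} and \eqref{k1}, the function $\rho_t:=g_t*\nu+D_B\mu_t$ is defined everywhere and $\|\rho\|_\lambda<\infty$. By Fubini's theorem and equality in \eqref{duh}, it is a density of $\mu_t$. This gives the first identity in \eqref{series}, and the second is the Neumann series.

For (ii), write $\rho-\rho'=D_B(\rho-\rho')+D_{B-B'}\mu'$. Since $\mu'_s\le C_0G_s$ and $\eta^{-1}\e^{-\lambda s}(B_s-B'_s)$ defines an element of $\cB$, \eqref{k1} gives
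$$
\|\rho-\rho'\|_\lambda\le\tfrac12\|\rho-\rho'\|_\lambda+C_0\eps_\lambda\eta .
$$
Thus $|\rho_t-\rho'_t|\le2C_0\eps_\lambda\eta\,G_t^\lambda$, and we integrate in $y$.
\end{proof}

\section{Existence of weak solutions}

For $B\in\cB$, consider the SDE without interaction
\begin{equation}\label{lin}
X_t=X_0+\int_0^tB_s(X_s)\dif s+\sqrt2\,W_t,\qquad\mu_{X_0}=\nu .
\end{equation}
A solution is a continuous adapted process, on a filtered space carrying a Brownian motion $W$, that satisfies \eqref{lin} and $\int_0^T|B_s(X_s)|\dif s<\infty$ a.s. No further integrability is imposed. As in \cite{RZ}, a solution of \eqref{DD} is a solution of \eqref{lin} with $B=B^\mu$, where $\mu$ is its own curve of marginals.

\begin{lemma}\label{sde}
Let $B\in\cB$.
\begin{enumerate}[{\rm (i)}]
\item The marginals of any solution of \eqref{lin} form the mild solution with drift $B$, and $\bE\int_0^T|f_t(X_t)|^2\dif t\le C$ for all $f\in\cB$.
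\item Let $Z_t:=X_0+\sqrt2W_t$ and
$$
A_t:=\int_0^t|B_s(Z_s)|^2\dif s,\qquad\sE^B_t:=\exp\Big(\frac1{\sqrt2}\int_0^tB_s(Z_s)\cdot\dif W_s-\frac14A_t\Big).
$$
Then $\bE\sE^B_T=1$, and $Z$ is a weak solution of \eqref{lin} under $\sE^B_T\cdot\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ satisfies \eqref{lin} up to a stopping time $\sigma$, and that $\bE\int_0^{\sigma\wedge T}|B_s(X_s)|\dif s<\infty$. It\^o's formula gives, for $0\le\phi\in C_c^\infty$,
\begin{equation}\label{ito}
\bE(g_{t-t\wedge\sigma}*\phi)(X_{t\wedge\sigma})=\nu(g_t*\phi)+\bE\int_0^{t\wedge\sigma}(B_s\cdot\nabla g_{t-s}*\phi)(X_s)\dif s,
\end{equation}
where $g_0*\phi:=\phi$. The left side is at least $\bE[\phi(X_t);t<\sigma]$. So $m_t:=\bP(X_t\in\cdot\,,\ t<\sigma)$ is a subsolution. By Lemma \ref{upper} and \eqref{g2}, for $f\in\cB$,
\begin{equation}\label{kry}
\bE\int_0^{\sigma\wedge T}|f_t(X_t)|^2\dif t\le C\int_0^Tt^{-d/p}k_t^2\,\dif t\le C,
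\end{equation}
with $C$ independent of $\sigma$.

(i) Take $\sigma=\inf\{t\le T:\int_0^t|B_s(X_s)|\dif s\ge n\}$, with $\inf\emptyset=\infty$, and let $n\to\infty$ in \eqref{kry}. This proves the bound. With $f=B$ it shows that $\sigma=\infty$ is admissible, and then \eqref{ito} is \eqref{duh} with equality.

(ii) By \eqref{g2}, $\bE A_T<\infty$. Let $\sigma_n:=\inf\{t\le T:A_t\ge n\}$. By Girsanov's theorem, $Z$ satisfies \eqref{lin} up to $\sigma_n$, for a new Brownian motion, under the probability $\bQ_n:=\sE^B_{\sigma_n\wedge T}\cdot\bP$. Then \eqref{kry} gives $\bQ_n(\sigma_n\le T)\le C/n$. Hence
$$
1\ge\bE\sE^B_T\ge\bE[\sE^B_T;\sigma_n>T]=\bQ_n(\sigma_n>T)\ge1-C/n .
$$
So $\bE\sE^B_T=1$, and Girsanov's theorem applies on $[0,T]$.
\end{proof}

\begin{theorem}\label{fix}
There is exactly one weakly continuous curve $\mu:[0,T]\to\cP(\mR^d)$ that is a mild solution with drift $B^\mu$. The solutions of \eqref{DD} with initial law $\nu$ are exactly the solutions of \eqref{lin} with $B=B^\mu$, and they have marginals $\mu$. In particular, \eqref{DD} has a weak solution.
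\end{theorem}

\begin{proof}
The weakly continuous curves $[0,T]\to\cP(\mR^d)$ form a complete metric space under
$d_\lambda(\mu,\mu'):=\sup_t\e^{-\lambda t}\|\mu_t-\mu'_t\|_{TV}$.
By Minkowski's inequality and the translation invariance of $\nor\cdot\nor_p$, for a.e. $t$,
$$
\nor B^\mu_t\nor_p\le\nor h_t*\mu_t\nor_p\le k_t,\qquad
\nor B^\mu_t-B^{\mu'}_t\nor_p\le k_t\|\mu_t-\mu'_t\|_{TV}\le d_\lambda(\mu,\mu')\,\e^{\lambda t}k_t .
$$
Let $\Gamma\mu$ be the mild solution with drift $B^\mu\in\cB$. It exists by Lemma \ref{sde} and is unique by Lemma \ref{stab}(i). By Lemma \ref{stab}(ii), for large $\lambda$,
$$
d_\lambda(\Gamma\mu,\Gamma\mu')\le2C_0\eps_\lambda\,d_\lambda(\mu,\mu')\le\tfrac12d_\lambda(\mu,\mu').
$$
So $\Gamma$ has a unique fixed point $\mu$. By Lemma \ref{sde}(i), a solution of \eqref{lin} with $B=B^\mu$ has marginals $\Gamma\mu=\mu$, and hence solves \eqref{DD}. Conversely, by the same lemma, the marginals of any solution of \eqref{DD} form a fixed point of $\Gamma$.
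\end{proof}

\section{Uniqueness of strong and weak solutions}

Fix $B\in\cB$, and fix $\lambda$ with $\eps_\lambda\le\frac13$. For a vector field $f$, put
$$
Uf_t:=\int_t^T\e^{-\lambda(s-t)}g_{s-t}*f_s\,\dif s .
$$
If $f\in\cB$, then \eqref{g2}, \eqref{k2} and dominated convergence show that $Uf$ is bounded, that $Uf_t\in C^1$, and that $|\nabla Uf|\le\frac13$. Hence $v\mapsto\nabla U(B+vB)$ is a contraction on the bounded Borel matrix valued functions with the supremum norm. Its fixed point satisfies $\|v\|_\infty\le\frac13(1+\|v\|_\infty)$. With $f:=B+vB$ and $u:=Uf$, we obtain
\begin{equation}\label{zv}
f=B+(\nabla u)B,\qquad|\nabla u|\le\tfrac12,\qquad\tfrac23f\in\cB .
\end{equation}

Mollify in space: let $f^n_t:=g_{T/n}*f_t$ and $u^n_t:=g_{T/n}*u_t=Uf^n_t$. Then $\frac23f^n\in\cB$ and $|\nabla u^n|\le\frac12$. Moreover $f^n\to f$ a.e., $u^n\to u$ uniformly, and $\nabla u^n\to\nabla u$ pointwise. Each spatial derivative of $f^n_t$ is bounded by a multiple of $k_t$. So $u^n$ and all its spatial derivatives are bounded and absolutely continuous in $t$, and
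\begin{equation}\label{pde}
\p_tu^n+\Delta u^n=\lambda u^n-f^n,\qquad u^n_T=0 .
\end{equation}
In particular, $u$ is continuous, and It\^o's formula applies to $u^n$ and to $|\nabla u^n|^2$.

\begin{lemma}\label{hess}
With $\nu_t:=g_t*\nu$, we have $I_n:=\int_0^T\nu_t(|\nabla^2u^n_t|^2)\dif t\le C$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{pde},
$$
(\p_t+\Delta)|\nabla u^n|^2=2|\nabla^2u^n|^2+2\lambda|\nabla u^n|^2-2\nabla u^n:\nabla f^n .
$$
Apply It\^o's formula to $|\nabla u^n_t|^2(X_0+\sqrt2W_t)$, which is nonnegative and vanishes at $t=T$. Taking expectations and integrating by parts, we get
$$
I_n\le\int_0^T\!\!\int_{\mR^d}(\nabla u^n:\nabla f^n)\,\nu_t\,\dif x\dif t
=-\int_0^T\!\!\int_{\mR^d}f^n\cdot\big(\nu_t\Delta u^n+(\nabla u^n)\nabla\nu_t\big)\dif x\dif t .
$$
By \eqref{g1} and \eqref{g2}, $\nu_t(|f^n_t|^2)\le Ct^{-d/p}k_t^2$ and $\int|f^n_t||\nabla\nu_t|\dif x\le Ct^{-\alpha}k_t$. Both bounds are integrable in $t$. So the Cauchy--Schwarz inequality and $|\nabla u^n|\le\frac12$ give $I_n\le C\sqrt{I_n}+C$. Since $I_n<\infty$, the claim follows.
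\end{proof}

\begin{theorem}\label{path}
For $B\in\cB$, pathwise uniqueness holds for \eqref{lin}.
\end{theorem}

\begin{proof}
Let $X,Y$ be two solutions on the same filtered space, with the same $W$ and with $X_0=Y_0$. Put
$$
R_t:=\1_{\{X_t\ne Y_t\}}\frac{|\nabla u_t(X_t)-\nabla u_t(Y_t)|}{|X_t-Y_t|}.
$$

(i) We show that $\int_0^TR_t^2\,\dif t<\infty$ a.s. With $X^\theta:=\theta X+(1-\theta)Y$,
\begin{equation}\label{R}
R_t\le\liminf_{n\to\infty}\int_0^1|\nabla^2u^n_t(X^\theta_t)|\,\dif\theta .
\end{equation}
For $N\ge1$, let $\sigma_N:=T\wedge\inf\{t:\int_0^t(|B_s(X_s)|^2+|B_s(Y_s)|^2)\dif s\ge N\}$. By Lemma \ref{sde}(i), almost surely $\sigma_N=T$ for large $N$. Fix $\theta$ and $N$, and define
\begin{gather*}
\beta_t:=\1_{\{t\le\sigma_N\}}\big(\theta B_t(X_t)+(1-\theta)B_t(Y_t)\big),\\
\frac{\dif\bQ}{\dif\bP}:=\exp\Big(-\frac1{\sqrt2}\int_0^T\beta_t\cdot\dif W_t-\frac14\int_0^T|\beta_t|^2\dif t\Big).
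\end{gather*}
Since $\int_0^T|\beta_t|^2\dif t\le N$, $\bQ$ is a probability and $\bE_\bQ(\dif\bP/\dif\bQ)^2\le\e^{N/2}$. The process $X_0+\int_0^t\beta_s\dif s+\sqrt2W_t$ agrees with $X^\theta$ up to $\sigma_N$. By Girsanov's theorem, its marginals under $\bQ$ are $\nu_t$. So by the Cauchy--Schwarz inequality and Lemma \ref{hess},
$$
\bE\|\nabla^2u^n(X^\theta)\|_{L^2(0,\sigma_N)}\le\e^{N/4}I_n^{1/2}\le C\e^{N/4}.
$$
Fatou's lemma and Minkowski's inequality, applied to \eqref{R}, give $\bE\|R\|_{L^2(0,\sigma_N)}\le C\e^{N/4}$. This proves the claim.

(ii) By It\^o's formula and \eqref{pde},
$$
\dif u^n_t(X_t)=\big(\lambda u^n-f^n+(\nabla u^n)B\big)(t,X_t)\,\dif t+\sqrt2\,\nabla u^n_t(X_t)\dif W_t .
$$
Since $X_t$ has a density for $t>0$, $f^n_t(X_t)\to f_t(X_t)$ a.e. for $\dif t\otimes\bP$. The sequence is bounded in $L^2(\dif t\otimes\bP)$ by Lemma \ref{sde}(i), so it converges in $L^1$. The other terms converge by dominated convergence. Using \eqref{zv}, we obtain
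$$
\dif\big(X_t+u_t(X_t)\big)=\lambda u_t(X_t)\dif t+\sqrt2\big(I+\nabla u_t(X_t)\big)\dif W_t ,
$$
and likewise for $Y$. Let $M_t:=X_t-Y_t+u_t(X_t)-u_t(Y_t)$. By \eqref{zv},
$$
|u_t(X_t)-u_t(Y_t)|\le\tfrac12|X_t-Y_t|\le|M_t| .
$$
Hence $\dif|M_t|^2\le|M_t|^2\dif L_t+\dif S_t$, where $S$ is a continuous local martingale and $L_t:=\int_0^t(2\lambda+8R_s^2)\dif s$ is finite by (i). Since $M_0=0$,
$$
0\le\e^{-L_t}|M_t|^2\le\int_0^t\e^{-L_s}\dif S_s .
$$
A nonnegative local martingale that starts at zero vanishes. So $M\equiv0$ and $X=Y$.
\end{proof}

We use the Yamada--Watanabe theorem in the following form \cite[Chapter 21]{Ka}. If an SDE with measurable coefficients has a weak solution with initial law $\nu$, and pathwise uniqueness holds for this initial law, then the solution is unique in law, and for every independent pair $(X_0,W)$ with $\mu_{X_0}=\nu$ there is a solution adapted to the completed filtration of $(X_0,W)$.

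\begin{corollary}\label{strong}
Equation \eqref{DD} has a strong solution on $\mR_+$, unique pathwise and in law.
\end{corollary}

\begin{proof}
On $[0,T]$, Theorem \ref{fix} identifies \eqref{DD} with \eqref{lin} for $B=B^\mu$. Apply Lemma \ref{sde}(ii), Theorem \ref{path} and the Yamada--Watanabe theorem. By uniqueness, the solutions for different $T$ are consistent.
\end{proof}

\section{Application to nonlinear Fokker--Planck equations}

\begin{proposition}\label{dens}
Let $\rho$ be the density \eqref{series} of the mild solution with drift $B\in\cB$.
\begin{enumerate}[{\rm (i)}]
\item $\rho$ is continuous on $(0,T]\times\mR^d$.
\item $c\,g_{2t/3}*\nu\le\rho_t\le C_0G_t$.
\item If $\div B_t=0$ for a.e. $t$, then $\rho_t\in C^1(\mR^d)$ and $|\nabla\rho_t|\le Ct^{-1/2}G_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The function $g_t*\nu$ is continuous, and $D_B\rho_t(y)=-\int_0^TF_s(t,y)\dif s$, where
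$$
F_s(t,y):=\1_{\{s<t\}}\int_{\mR^d}\nabla g_{t-s}(y-z)\cdot B_s(z)\rho_s(z)\dif z .
$$
For a.e. $s$ we have $B_s\rho_s\in L^1$, so $F_s$ is continuous on $\{t\ne s\}$. By Lemma \ref{upper} and \eqref{k0}, $|F_s(t,y)|\le Ct^{-d/2}\1_{\{s<t\}}\tau^{-\alpha}k_s$. Choose $r>1$ with $\alpha+\frac1q<\frac1r$. By H\"older's inequality, this majorant is bounded in $L^r(\dif s)$, uniformly for $t$ away from $0$. Vitali's convergence theorem gives the continuity.

(ii) The upper bound is Lemma \ref{upper}. By \eqref{series} and Fubini's theorem, $\rho$ is the $\nu$-average of the densities with initial laws $\delta_x$. So for the lower bound we may take $\nu=\delta_x$.

Let $\rho^\pm$ be the densities for the drifts $\pm B$. In the notation of Lemma \ref{sde}, for a.e. $y$,
$$
\rho^\pm_t(y)=g_t(y-x)\,\bE\big[\sE^{\pm B}_t\,\big|\,Z_t=y\big],\qquad\text{and}\qquad\sE^B_t\,\sE^{-B}_t=\e^{-A_t/2}.
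$$
The conditional Cauchy--Schwarz and Jensen inequalities give
$$
\frac{\rho^+_t(y)\rho^-_t(y)}{g_t(y-x)^2}\ge\bE\big[\e^{-A_t/4}\,\big|\,Z_t=y\big]^2\ge\exp\Big(-\tfrac12\bE[A_t\,|\,Z_t=y]\Big).
$$
By \eqref{bridge} and \eqref{g2},
$$
\bE[A_t\,|\,Z_t=y]=\int_0^t\big(g_\tau*|B_s|^2\big)\big(x+\tfrac st(y-x)\big)\dif s\le C\int_0^t\tau^{-d/p}k_s^2\,\dif s\le C .
$$
Since $-B\in\cB$, we have $\rho^-_t(y)\le C_0g_{2t}(y-x)$. Therefore
$$
\rho^+_t(y)\ge c\,\frac{g_t(y-x)^2}{g_{2t}(y-x)}=c\,(4/3)^{d/2}g_{2t/3}(y-x).
$$
By (i), both bounds hold at every point.

(iii) Fix $\lambda$ with $\eps_\lambda\le\frac12$. We show by induction that the terms of \eqref{series} satisfy
\begin{equation}\label{ind}
\rho^{(n)}_t\in C^1(\mR^d),\qquad|\nabla\rho^{(n)}_t|\le C_1\,2^{-n}t^{-1/2}G^\lambda_t ,
\end{equation}
where $C_1$ is the constant in \eqref{g1}. The case $n=0$ follows from \eqref{g1}. Assume \eqref{ind} for $n$. For a.e. $s$, we have $\div(B_s\rho^{(n)}_s)=B_s\cdot\nabla\rho^{(n)}_s$, and both $B_s\rho^{(n)}_s$ and $B_s\cdot\nabla\rho^{(n)}_s$ are integrable by \eqref{g2}. Integrating by parts,
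$$
\rho^{(n+1)}_t=-\int_0^tg_{t-s}*\big(B_s\cdot\nabla\rho^{(n)}_s\big)\dif s .
$$
For fixed $t$, \eqref{k0} bounds the gradient of the integrand by a multiple of $\tau^{-\alpha}k_s$, uniformly in space. So $\rho^{(n+1)}_t\in C^1$, and \eqref{k1} with $a=\frac12$ gives \eqref{ind} for $n+1$. The series of gradients thus converges uniformly in space, and summing \eqref{ind} proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness for \eqref{DD} are Corollary \ref{strong}. Let $\mu$ be the curve of marginals, and fix $T>0$.

(i) By Lemma \ref{upper} and \eqref{g2}, the integral in \eqref{class} is at most
$$
\int_0^T\mu_t(h_t*\mu_t)\dif t\le C\int_0^Tt^{-d/(2p)}k_t\,\dif t<\infty ,
$$
and It\^o's formula shows that $\mu$ solves \eqref{FPE}.

Let $\mu'$ be any solution in the stated class. Fix $t\le T$ and a smooth function $\psi$ on $[0,t]\times\mR^d$ that is bounded together with its derivatives. Test \eqref{FPE} against $\zeta(s)\chi(x/\ell)\psi_s(x)$, where $\zeta\in C_c^\infty(0,t)$, and $\chi\in C_c^\infty(\mR^d)$ equals $1$ near $0$. Let $\ell\to\infty$, using \eqref{class}, and then let $\zeta\uparrow\1_{(0,t)}$, using weak continuity. We obtain
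$$
\mu'_t(\psi_t)=\nu(\psi_0)+\int_0^t\mu'_s\big(\p_s\psi_s+\Delta\psi_s+B^{\mu'}_s\cdot\nabla\psi_s\big)\dif s .
$$
The choice $\psi=1$ shows that $\mu'_t\in\cP(\mR^d)$. The choice $\psi_s=g_{t-s}*\phi$ shows that $\mu'$ is a mild solution with drift $B^{\mu'}$. So $\mu'=\mu$ by Theorem \ref{fix}.

(ii) Apply Proposition \ref{dens}(i) and (ii) with $B=B^\mu$. Note that $G_t=P_{4t}\nu$ and $g_{2t/3}*\nu=P_{4t/3}\nu\ge(3/16)^{d/2}P_{t/4}\nu$.

(iii) For a.e. $t$, the measure $\mu_t$ has a density and $k_t<\infty$. So Fubini's theorem gives, for all $\phi\in C_c^\infty(\mR^d)$,
$$
\int_{\mR^d}B^\mu_t\cdot\nabla\phi\,\dif x=\int_{\mR^d}\Big(\int_{\mR^d}b_t(x,y)\cdot\nabla\phi(x)\dif x\Big)\mu_t(\dif y)=0 .
$$
Thus $\div B^\mu_t=0$, and Proposition \ref{dens}(iii) applies.
\end{proof}

\end{document}
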